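# KINETIC THEORY OF FLUX LINES BEYOND THE GAUSSIAN APPROXIMATION: BREAKDOWN OF VISCOUS HYDRODYNAMICS

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Langevin dynamics of interacting flux lines with quenched pinning, without truncating the theory. The dc friction $\gamma(\mathbf k)$ opposing a shear flow of wavevector $\mathbf k$ is expressed as a variational problem over equilibrium averages. For a clean sample of infinite thickness we prove, at every density, temperature and interaction strength, that $\int[\gamma(\mathbf k)-\gamma(0)]\,d^2k/k^2$ diverges at small $k$. This excludes a finite viscosity and every power-law correction to the friction. For a pinned liquid whose lines wander as independent random walks on large scales, we prove that the friction jumps at $k=0$ by at least $c_*\gamma_s$. Here $\gamma_s$ is the fully renormalized friction of a tagged line, and the universal constant $c_*\approx0.66$ is optimal. We also derive an exact lower bound on the zero-frequency dynamic structure function, which exhibits the viscous term missing from the Gaussian result.

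## 1. Introduction

Over a large part of the phase diagram of a high-$T_c$ superconductor, the Abrikosov lattice is melted into a liquid of wandering lines [1]. The slow motion of this liquid is usually described by the hydrodynamics of Marchetti and Nelson [2]. In that theory a $z$-independent flow of wavevector $k$ meets a friction per unit line length

$$\gamma(k)=\gamma_0+\eta k^2/n ,\tag{1.1}$$

where $n$ is the density of lines. The viscosity $\eta$ represents interactions and entanglement, and it underlies the theory of nonlocal resistivity [3]. For lines that can cross, it is commonly estimated to be activated in the crossing barrier and independent of the sample thickness $L$ [2,4].

Radzihovsky and Frey [5] set out to derive this description from the Langevin equations of the individual lines. They obtained the dynamic structure function by truncating the dynamic functional at quadratic order. In their hydrodynamic result, pinning adds a static peak, interactions enter only through the statics, and there is no viscosity. They left open whether the full theory renormalizes the kinetic coefficient and generates a viscosity. They also raised the possibility that $\eta$ vanishes and only nonanalytic terms in $k$ appear.

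Partial answers are available. Scaling arguments predict glassy dynamics when crossing is forbidden [1,6]. Gaussian Ginzburg–Landau fluctuations give a nonlocal conductivity that is not of hydrodynamic form [7]. For polymers, a viscosity that depends on scale inside the coil is known from ideal-chain calculations and scaling arguments [8]. The closest exact result is due to Köhler, Löwe, Müller and Zippelius [9], who used Fixman's variational principle [10]. They showed that interacting free-draining molecules in uniform shear have a viscosity of at least $\zeta R_g^2/2d$ per monomer, where $\zeta$ is the monomer friction, $R_g$ the radius of gyration and $d$ the dimension. That bound concerns finite molecules at $k=0$. It does not reach wavelengths shorter than $R_g$, which is the whole range when $L=\infty$, and it contains no renormalization of the friction by pinning or entanglement.

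In this paper we obtain three nonperturbative results for the model of Ref. [5]. We write $\gamma$ for the bare friction.

**I.** In every homogeneous equilibrium state of a clean infinite sample, $\gamma(0)=\gamma$, while for every $k_0>0$

$$\int_{k<k_0}\frac{d^2k}{k^2}\,[\gamma(\mathbf k)-\gamma]=\infty .\tag{1.2}$$

Nothing is assumed about correlations in the state.

**II.** Suppose that the lines, with or without pinning, wander as independent random walks on large scales. This is a static hypothesis, stated precisely in Sec. 5. Then

$$\liminf_{k\to0}\gamma(\mathbf k)\ \ge\ \gamma_0+c_*\gamma_s ,\qquad c_*=\frac1{\mu_*}-1\approx0.66 .\tag{1.3}$$

Here $\gamma_0$ is the exact friction for uniform flow, $\gamma_s\ge\gamma$ is the exact friction of a tagged line, and

$$\mu_*=\frac1\pi\int_{-\infty}^\infty\frac{e^{-x^2/2}}{m(x)}\,dx ,\qquad m(x)=x\,{\rm erf}\frac x2+\frac2{\sqrt\pi}e^{-x^2/4}.\tag{1.4}$$

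Free lines attain equality in Eq. (1.3).

**III.** In any finite clean sample, the height of the central peak of the dynamic structure function obeys the exact inequality (6.5), whose right-hand side contains only static quantities.

The paper is organized as follows. Section 2 defines the model and Sec. 3 gives its variational formulation. In Sec. 4 we bound the shear friction and prove Result I. In Sec. 5 we separate pinning and entanglement from line wandering and prove Result II. Section 6 treats the dynamic structure function, and Sec. 7 compares the results with phenomenological hydrodynamics. Appendix A shows that the lines are always delocalized, and Appendix B solves the noninteracting problem.

## 2. Dynamical Model

The lines $\mathbf r_i(z)=(x_i(z),y_i(z))$ have the energy

$$\mathcal H=\int dz\Big[\frac\epsilon2\sum_i(\partial_z\mathbf r_i)^2+\sum_{i<j}V(\mathbf r_i-\mathbf r_j)+\sum_iU(\mathbf r_i,z)\Big].\tag{2.1}$$

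We take $V$ to be isotropic, nonnegative, continuously differentiable, and bounded by a decreasing integrable function of $|\mathbf r|$. The London potential with a core cutoff is an example. The pinning potential $U$ is a smooth, statistically homogeneous random field. The equation of motion is

$$\gamma\,\partial_t\mathbf r_i(z,t)=-\frac{\delta\mathcal H}{\delta\mathbf r_i(z)}+\boldsymbol\zeta_i(z,t),\tag{2.2}$$

with Gaussian white noise of strength $2\gamma T$. We set $k_B=1$. The kinetic coefficient of Ref. [5] is $D=1/\gamma$. Lines may pass through one another, but they keep their identity.

A *finite sample* has $N=n\Omega$ lines with free ends at $z=0,L$, on a square torus of area $\Omega$. We write $\mathbb E$ for the thermal and disorder average.

An *infinite sample* is described by a homogeneous Gibbs state. This is a joint law of lines and pins that is invariant under translations of $\mathbf r$ and $z$, has density $0<n<\infty$, and has the usual resampling property:

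> Fix an open disc $\Lambda$. Erase the pieces over $0<z<1$ of all lines that stay in $\Lambda$ on $0\le z\le1$. Given everything that remains, the erased pieces are distributed with the Boltzmann weight, summed over all paths in $\Lambda$ and all pairings of lower ends with upper ends.

Finite samples have this property because the lines are identical and their ends are free. As is customary, we take the existence of infinite-volume states for granted. We need neither uniqueness nor ergodicity.

Angular brackets denote the average per unit line length. For a translation-invariant quantity $O(j,z)$ attached to a point of line $j$,

$$\langle O\rangle=\frac1n\,\mathbb E\sum_j\mathbf 1_{\mathcal C}(\mathbf r_j(0))\,O(j,0),\tag{2.3}$$

where $\mathcal C$ is a unit square. In a finite sample, $\langle O\rangle=(NL)^{-1}\mathbb E\sum_j\int dz\,O(j,z)$. For vector fields on the lines we put $(\mathbf u,\mathbf v)=\langle\bar{\mathbf u}\cdot\mathbf v\rangle$ and $\|\mathbf u\|^2=(\mathbf u,\mathbf u)$. We abbreviate $\delta f/\delta\mathbf r_j(z)$ by $\nabla f$.

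## 3. Variational Formulation of the Model

Apply a weak static force $F\mathbf u$ to a finite sample, with $z$ discretized as in the path integrals of Ref. [5]. Write the stationary distribution as $P_{\rm eq}(1+F\chi/T)$. To first order in $F$, the probability current is

$$\frac F\gamma\,P_{\rm eq}\,(\mathbf u-\nabla\chi).$$

Stationarity requires $(\mathbf u-\nabla\chi,\nabla f)=0$ for all $f$. Thus $\nabla\chi$ is the orthogonal projection of $\mathbf u$ onto gradients, and the mean velocity along $\mathbf u$ is

$$\frac F\gamma(\mathbf u,\mathbf u-\nabla\chi)=\frac F\gamma\min_f\|\mathbf u-\nabla f\|^2 .$$

For the shear force $\mathbf u=(\hat{\mathbf z}\times\hat{\mathbf k})e^{\mathrm i\mathbf k\cdot\mathbf r}$, the dc friction is therefore given by

$$\mu(\mathbf k)\equiv\frac\gamma{\gamma(\mathbf k)}=\inf_f\|\mathbf u-\nabla f\|^2 .\tag{3.1}$$

This principle is standard [10,11], and it keeps its form for continuous $z$. Every trial function gives a lower bound on the friction. In particular $\gamma(\mathbf k)\ge\gamma$.

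In an infinite sample we follow the usual definition of transport coefficients [11] and take the infimum over sums of local terms,

$$f=\sum_i\int dz\,e^{\mathrm i\mathbf k\cdot\mathbf r_i(z)}\phi(i,z).\tag{3.2}$$

Here $\phi(i,z)$ is bounded and translation invariant. It depends on the nearby pins, and on pieces of bounded height of line $i$ and of the lines passing nearby. We require

$$M=\sum_i\int dz\,\Big|\frac{\delta\phi(i,z)}{\delta\mathbf r_j(0)}\Big|,\qquad\langle M^2\rangle<\infty .\tag{3.3}$$

The sum (3.2) is formal, but its gradient is well defined. Local trial functions can also be used in large finite samples, so the bounds they give carry over to finite samples approaching the state.

Two further coefficients are defined at $k=0$. For a real local $\phi$, put $\mathbf K_{ij}=\int dz\,\delta\phi(i,z)/\delta\mathbf r_j(0)$. With $\mathbf e$ a unit vector and $j$ the line on which the average is centered,

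$$\mu_0\equiv\frac\gamma{\gamma_0}=\inf_\phi\Big\langle\Big|\mathbf e-\sum_i\mathbf K_{ij}\Big|^2\Big\rangle ,\qquad
\mu_s\equiv\frac\gamma{\gamma_s}=\inf_\phi\Big\langle\sum_i\big|\mathbf e\,\delta_{ij}-\mathbf K_{ij}\big|^2\Big\rangle .\tag{3.4}$$

The first formula is Eq. (3.1) for a uniform force. The second is the same principle for a force acting on one line, averaged over the choice of that line. In a finite sample, $T/\gamma_sL$ is the long-time diffusion constant of a tagged line. Taking $\phi=0$ shows that $\gamma_s\ge\gamma$.

Without pins, $\phi$ is unchanged when all lines are shifted together. By homogeneity,

$$\Big\langle\sum_i\mathbf K_{ij}\Big\rangle=\Big\langle\sum_l\int dz\,\frac{\delta\phi(j,0)}{\delta\mathbf r_l(z)}\Big\rangle=0 .$$

Hence $\gamma_0=\gamma$ in a clean sample, whatever the interaction.

## 4. Derivation of Bounds on the Shear Friction

### 4.1. Finite thickness

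Take $\mathbf k=k\hat{\mathbf x}$, and cut each line into blocks of length $\ell$, where $L/\ell$ is an integer. Let $\tilde{\mathbf r}=(\tilde x,\tilde y)$ be the position relative to the center of mass of the block, and let $\varphi$ be the block average of $e^{\mathrm ikx}$. Then $R^2=\langle|\tilde{\mathbf r}|^2\rangle$ is the squared radius of gyration of a block, and $P=\langle|\varphi|^2\rangle$ is its form factor.

The trial function $f=\sum_i\int dz\,\tilde y_i\,e^{\mathrm ikx_i}$ has the gradient

$$\nabla f=\big(\mathrm ik\tilde y\,e^{\mathrm ikx},\ e^{\mathrm ikx}-\varphi\big).$$

It follows that $(\mathbf u,\nabla f)=1-P$ and $\|\nabla f\|^2=1-P+k^2\langle\tilde y^2\rangle$. Optimizing the amplitude of $f$ in Eq. (3.1) gives

$$\frac{\gamma(k)}\gamma\ \ge\ 1+\frac{(1-P)^2}{P(1-P)+k^2\langle\tilde y^2\rangle}.\tag{4.1}$$

This holds for all $k$, $\ell$, $V$ and $U$. For $\ell=L$, small $k$ and $\langle\tilde x^2\rangle=\langle\tilde y^2\rangle$, the last term becomes $k^2R_g^2/4$, which is the bound of Ref. [9]. At shorter wavelengths we are free to use shorter blocks. For Gaussian blocks with $k^2R^2=8/3$, for example, the last term exceeds $0.24$.

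### 4.2. Infinite thickness

To prove Result I we need a trial function that works whatever the statistics of a line may be. Define

$$\boldsymbol\Delta=\mathbf r_j(z)-\mathbf r_j(z+s),\qquad\boldsymbol\xi=\big(\mathbf k\cdot\boldsymbol\Delta,\ (\hat{\mathbf z}\times\mathbf k)\cdot\boldsymbol\Delta\big).$$

Let $h(\boldsymbol\xi)$ be real, smooth, even, and supported in the annulus $1<|\boldsymbol\xi|<2$. We take

$$f=\frac{\mathrm i}{2k}\sum_j\int dz\int_{-\ell}^\ell\frac{ds}{2\ell}\,e^{\mathrm i\mathbf k\cdot[\mathbf r_j(z)+\mathbf r_j(z+s)]/2}\,h(\boldsymbol\xi).\tag{4.2}$$

This has the form (3.2), with $M$ bounded. The integrand is symmetric in its two points. In components along $\hat{\mathbf k}$ and $\hat{\mathbf z}\times\hat{\mathbf k}$, we therefore have

$$\nabla f=e^{\mathrm i\mathbf k\cdot\mathbf r_j(z)}\int_{-\ell}^\ell\frac{ds}{2\ell}\,e^{-\mathrm i\xi_1/2}\Big(\mathrm i\partial_1h-\frac h2,\ \ \mathrm i\partial_2h\Big).\tag{4.3}$$

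Let $\langle\cdot\rangle_\ell$ include the average over $s$. We insert Eq. (4.3) into $1-\mu\ge2\,{\rm Re}(\mathbf u,\nabla f)-\|\nabla f\|^2$ and bound the norm by Jensen's inequality in $s$. The result is

$$1-\mu(\mathbf k)\ge\langle\Phi(\boldsymbol\xi)\rangle_\ell ,\qquad
\Phi=2\sin\frac{\xi_1}2\,\partial_2h-(\partial_1h)^2-(\partial_2h)^2-\frac{h^2}4 .\tag{4.4}$$

The right-hand side is linear in the unknown distribution of $\boldsymbol\Delta$. Integrating over $\mathbf k$ removes this distribution, because $d^2k/k^2=d^2\xi/\xi^2$ for every fixed $\boldsymbol\Delta\ne0$. An integration by parts gives

$$C\equiv\int\frac{d^2\xi}{\xi^2}\,\Phi
=4\int\frac{d^2\xi}{\xi^4}\,h\,\xi_2\sin\frac{\xi_1}2
-\int\frac{d^2\xi}{\xi^2}\Big[(\partial_1h)^2+(\partial_2h)^2+\frac{h^2}4\Big].\tag{4.5}$$

Choose $h=\lambda\,\xi_1\xi_2\,\psi(|\boldsymbol\xi|)$, with $\psi$ a nonnegative bump function. The first term is then a positive multiple of $\lambda$, and the second is of order $\lambda^2$. We fix a small $\lambda>0$ for which $C>0$.

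Now integrate Eq. (4.4) over $k<k_0$. If $|\boldsymbol\Delta|>2/k_0$, the vector $\boldsymbol\xi$ sweeps the entire support of $\Phi$ and contributes exactly $C$. Otherwise it contributes at least $-C'$, where $C'=\int d^2\xi\,|\Phi|/\xi^2$. Hence

$$\int_{k<k_0}\frac{d^2k}{k^2}\,[1-\mu(\mathbf k)]\ \ge\ C-(C+C')\,\big\langle\mathbf 1(|\boldsymbol\Delta|\le2/k_0)\big\rangle_\ell .\tag{4.6}$$

Appendix A proves that the last average tends to zero as $\ell\to\infty$, in every homogeneous Gibbs state. The left-hand side is therefore at least $C$ for *every* $k_0>0$.

A convergent integral would tend to zero with $k_0$, so the integral diverges. Since $\gamma(\mathbf k)/\gamma-1\ge1-\mu(\mathbf k)\ge0$, Eq. (1.2) follows. In particular, $\gamma(\mathbf k)-\gamma$ cannot be $O(k^p)$, or even $O(|\ln k|^{-1-p})$, for any $p>0$.

## 5. Decoupling Pinning from Line Wandering (Method of Correctors)

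The trial functions of Sec. 4 involve one line at a time, so they miss the friction caused by pins and by neighboring lines. We now include both with a two-scale expansion of the kind used in homogenization theory [12]. We assume that the state is invariant under quarter turns about $\hat{\mathbf z}$, so that $\mu_0$ and $\mu_s$ do not depend on $\mathbf e$. The $x$ axis is chosen along $\mathbf k$.

### 5.1. The entangled liquid

Number the lines $i=1,2,\dots$ by their distance from $\mathbf r_j(0)$ at height zero. Given a constant $D_z>0$, define the rescaled lines

$$\boldsymbol\beta_i^k(s)=k\big[\mathbf r_i(s/D_zk^2)-\mathbf r_i(0)\big].$$

**Hypothesis (H).** There is a $D_z>0$ with the following property. For every $p$, every integrable function $b$ of the configuration, and every bounded functional $\Psi$ that is continuous under locally uniform convergence,

$$\lim_{k\to0}\big\langle b\,\Psi(\boldsymbol\beta_1^k,\dots,\boldsymbol\beta_p^k)\big\rangle=\langle b\rangle\ \mathbb E_{\rm B}\Psi(\boldsymbol\beta_1,\dots,\boldsymbol\beta_p).\tag{5.1}$$

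On the right, the $\boldsymbol\beta_i$ are independent standard two-sided Brownian paths in the plane.

This is the usual picture of an entangled flux liquid, and $D_z$ is the renormalized wandering constant studied in Ref. [13]. The hypothesis says nothing about the dynamics. We do not prove it for interacting lines.

### 5.2. The large-scale part of the trial function

Write $\boldsymbol\beta(\theta)=\int ds\,\theta(s)\boldsymbol\beta(s)$. A *smooth line functional* $\Xi$ is a finite sum of terms

$$e^{\mathrm i\beta^x(\theta_0)}\,\Theta\big(\boldsymbol\beta(\theta_1),\dots,\boldsymbol\beta(\theta_q)\big).\tag{5.2}$$

The kernels are smooth with compact support, with $\int\theta_0=1$ and $\int\theta_l=0$ for $l\ge1$. The function $\Theta$ is bounded, as are its first two derivatives. We set

$$f_1=\frac1k\sum_i\int dz\ \Xi\big[k\,\mathbf r_i(z+\cdot/D_zk^2)\big],\qquad\mathbf g_i(z)=\frac{\delta f_1}{\delta\mathbf r_i(z)}.\tag{5.3}$$

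In the variable $s=D_zk^2z$, the field $\mathbf g_i$ is a sum of convolutions of the kernels with first derivatives of $\Xi$. The explicit factors of $k$ cancel. Therefore

$$\mathbf g_i(0)=e^{\mathrm ikx_i(0)}\mathbf A(\boldsymbol\beta_i^k),\tag{5.4}$$

where $\mathbf A$ is a bounded continuous functional independent of $k$. With a constant $C_1$ independent of $k$ and of the configuration, we also have

$$|\partial_z\mathbf g_i|\le C_1k^2 ,\qquad\int dz\,\Big|\frac{\delta\mathbf g_i(z)}{\delta\mathbf r_i(z')}\Big|\le C_1k .\tag{5.5}$$

Appendix B constructs functionals $\Xi$ for which $\mathbb E_{\rm B}\mathbf A=a\hat{\mathbf y}$ with $a$ real, and for which both $a$ and $\mathbb E_{\rm B}|\mathbf A|^2$ are arbitrarily close to $1-\mu_*$.

### 5.3. The correctors

Choose local functions that nearly attain the infima in Eq. (3.4). We need $\phi_0$ for $\mu_0$ with $\mathbf e=\hat{\mathbf y}$, and $\phi_s^c$ for $\mu_s$ with $\mathbf e=\mathbf e_c$, where $c=x,y$. Denote their residual fields by

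$$\mathbf v=\hat{\mathbf y}-\sum_i\mathbf K^0_{ij},\qquad\mathbf v_i^c=\mathbf e_c\delta_{ij}-\mathbf K^{s,c}_{ij}.\tag{5.6}$$

Minimizing sequences converge in mean square to orthogonal projections. The Gram matrix of the two limiting fields $\mathbf v_i^c$ is symmetric and invariant under quarter turns, so it is a multiple of the identity. We can therefore arrange, to any accuracy, that

$$\langle|\mathbf v|^2\rangle\simeq\mu_0 ,\qquad\Big\langle\sum_i\mathbf v_i^c\cdot\mathbf v_i^{c'}\Big\rangle\simeq\mu_s\delta_{cc'} .\tag{5.7}$$

The gradient $\mathbf g_i$ consists of a part common to all lines at a given place, and a remainder

$$\mathbf d_i(z)=\mathbf g_i(z)-a\hat{\mathbf y}\,e^{\mathrm ikx_i(z)}$$

that differs from line to line. We attach the collective corrector to the common part and the tagged-line corrector to the remainder:

$$f=\lambda f_1+\sum_i\int dz\Big[(1-\lambda a)\,e^{\mathrm ikx_i(z)}\phi_0(i,z)-\lambda\sum_cd_i^c(z)\,\phi_s^c(i,z)\Big].\tag{5.8}$$

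Here $\lambda$ is a real parameter. For each $k$, this function has the form (3.2) and satisfies Eq. (3.3).

We evaluate $\nabla f$ at the point $(j,0)$ and let $k\to0$, keeping $\Xi$ and the $\phi$'s fixed. Besides $\lambda\mathbf g_j(0)$, there are two kinds of terms.

(i) The derivative acts on $e^{\mathrm ikx_i}$ or on $\mathbf d_i$. These terms are uniformly $O(k)$, by Eq. (5.5) and the boundedness of the $\phi$'s.

(ii) The derivative acts on one of the $\phi$'s. Put $\mathbf A_i=\mathbf A(\boldsymbol\beta_i^k)$. For a fixed configuration and fixed $(i,z)$, Eqs. (5.4) and (5.5) give

$$e^{\mathrm ik[x_i(z)-x_j(0)]}\to1,\qquad e^{-\mathrm ikx_j(0)}\mathbf d_i(z)-(\mathbf A_i-a\hat{\mathbf y})\to0 .$$

The total error made by these replacements is at most a constant times the sum of the quantities $M$ of Eq. (3.3). It vanishes in mean square by dominated convergence.

Collecting terms, we find

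$$e^{-\mathrm ikx_j(0)}(\mathbf u-\nabla f)=(1-\lambda a)\,\mathbf v-\lambda\sum_{i,c}(\mathbf A_i-a\hat{\mathbf y})^c\,\mathbf v_i^c+o(1).\tag{5.9}$$

Since $\mathbf A$ is bounded and $\sum_i|\mathbf v_i^c|$ is square integrable, the sum may be cut off at $i=p$. The error is small in mean square for large $p$, uniformly in $k$.

Hypothesis (H) now applies to the square of Eq. (5.9). In the limit, the vectors $\mathbf A_i-a\hat{\mathbf y}$ have mean zero and are independent of each other and of the fields (5.6). All cross terms vanish. Removing the cutoff and using Eq. (5.7), we obtain

$$\limsup_{k\to0}\mu(\mathbf k)\le(1-\lambda a)^2\mu_0+\lambda^2\big(\mathbb E_{\rm B}|\mathbf A|^2-a^2\big)\mu_s .\tag{5.10}$$

Finally we let $a$ and $\mathbb E_{\rm B}|\mathbf A|^2$ tend to $1-\mu_*$ and minimize over $\lambda$:

$$\limsup_{k\to0}\mu(\mathbf k)\le\Big[\frac1{\mu_0}+\frac{1-\mu_*}{\mu_*}\,\frac1{\mu_s}\Big]^{-1}.\tag{5.11}$$

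The right-hand side is read as zero if $\mu_0$ or $\mu_s$ vanishes. This proves Eq. (1.3).

For free lines $\gamma_0=\gamma_s=\gamma$, and Appendix B gives $\gamma(k)=\gamma/\mu_*$ at every $k\ne0$. The constant $c_*$ therefore cannot be increased.

If (H) is assumed for $p=1$ only, the same proof with $\phi_s^c=0$ gives $\liminf\gamma(\mathbf k)\ge\gamma_0+c_*\gamma$. Wandering of a single line is thus enough to produce a jump.

## 6. Details of the Dynamic Structure Function

Consider a clean finite sample, a wavevector $k\hat{\mathbf x}\neq0$, and zero wavevector along $z$. Let $\rho=\sum_i\int dz\,e^{\mathrm ikx_i}$ and $S(k,t)=\mathbb E[\bar\rho(0)\rho(t)]/\Omega L$, with static value $S_s=S(k,t{=}0)$. We define the longitudinal friction through the height of the central peak,

$$S(k,\omega{=}0)=\frac{2S_s^2\,\gamma_\parallel(k)}{nTk^2}.\tag{6.1}$$

The Lorentzian of Ref. [5] in the center-of-mass regime corresponds to $\gamma_\parallel=\gamma$. The phenomenological theory corresponds to Eq. (1.1), with the longitudinal viscosity $\eta_\parallel$.

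The generator of Eq. (2.2) is self-adjoint, with quadratic form $(T/\gamma)NL\|\nabla f\|^2$. The variational formula for its inverse is

$$\int_0^\infty dt\,\mathbb E[\bar\rho(0)\rho(t)]=\sup_f\Big[2\,{\rm Re}\,\mathbb E(\bar\rho f)-\frac T\gamma NL\|\nabla f\|^2\Big].$$

After rescaling $f$, this becomes

$$\frac{\gamma_\parallel}\gamma=\sup_f\big[2\,{\rm Re}\,\mathcal R(f)-\|\nabla f\|^2\big],\qquad\mathcal R(f)=\mathrm ik\,\frac{\mathbb E(\bar\rho f)}{\mathbb E|\rho|^2}.\tag{6.2}$$

The choice $f_0=\rho/\mathrm ik$ has $\mathcal R=1$ and $\nabla f_0=\hat{\mathbf x}e^{\mathrm ikx}$. It gives $\gamma_\parallel\ge\gamma$.

To improve on it we use the blocks of Sec. 4.1. Let $X$ be the $x$ coordinate of the center of a block, and let $Q$ be the block average of $\tilde x^2-\tilde y^2$. Put $M_4=\langle|\tilde{\mathbf r}|^4\rangle$ and

$$f_Q=\frac{\mathrm ik}2\sum_{\rm blocks}\ell Q\,e^{\mathrm ikX},\qquad
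\alpha(k,\ell)={\rm Re}\,\frac{\mathbb E\big[\bar\rho\sum_{\rm blocks}\ell Q\,e^{\mathrm ikX}\big]}{R^2\,\mathbb E|\rho|^2}.\tag{6.3}$$

The static quantity $\alpha$ measures the anisotropy of a block induced by an equilibrium compression. An affine compression, as in a solid, would give $\alpha=-1$. By definition ${\rm Re}\,\mathcal R(f_Q)=-k^2R^2\alpha/2$. The gradient is

$$\nabla f_Q=e^{\mathrm ikX}\big(\mathrm ik\tilde x-k^2Q/2,\ -\mathrm ik\tilde y\big).$$

The symmetry $x\leftrightarrow y$ gives $\langle Q\rangle=0$ and $\langle\tilde x^2\rangle=R^2/2$. Using $t\sin t\ge t^2-t^4/6$ and $1-\cos t\le t^2/2$, we find

$$\begin{aligned}
{\rm Re}(\nabla f_0,\nabla f_Q)&=\Big\langle k\tilde x\sin k\tilde x-\frac{k^2Q}2\cos k\tilde x\Big\rangle\ge\frac{k^2R^2}2-\frac5{12}k^4M_4 ,\\
\|\nabla f_Q\|^2&\le k^2R^2+\frac14k^4M_4 .
\end{aligned}\tag{6.4}$$

Inserting $f=f_0-f_Q/2$ into Eq. (6.2), and noting that $5/12+1/16<1/2$, we obtain Result III:

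$$S(k,\omega{=}0)\ \ge\ \frac{2\gamma S_s^2}{nTk^2}\Big[1+\frac{k^2R^2}4(1+2\alpha)-\frac{k^4M_4}2\Big].\tag{6.5}$$

It holds for every $k$ and $\ell$, and at any interaction strength.

### 6.1. Center-of-mass regime

Let $\Omega\to\infty$ at fixed $L$, and take $\ell=L$. Suppose that the state is an ordinary isotropic fluid: $S_s$ has a positive limit at $k=0$, $M_4$ is finite, and the correlation between density and block anisotropy is absolutely integrable.

The numerator of $\alpha$ is then continuous in $\mathbf k$, and it vanishes at $\mathbf k=0$ by symmetry. Hence $\alpha\to0$, and

$$\liminf_{k\to0}\frac{n[\gamma_\parallel(k)-\gamma]}{k^2}\ \ge\ \frac{n\gamma R_g^2}4 .\tag{6.6}$$

For free lines this correction is of the order $k^2L$ that was neglected in this regime in Ref. [5]. Equation (6.6) shows that interactions cannot cancel it.

### 6.2. Internal-mode regime

When $kR_g\gg1$, choose $\ell$ so that $kR=\delta$, with $\delta$ a small fixed number. If these blocks satisfy $|\alpha|\le1/4$ and $M_4\le R^4/8\delta^2$, Eq. (6.5) gives

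$$\gamma_\parallel(k)\ge\gamma\,(1+\delta^2/16).\tag{6.7}$$

The two conditions say that blocks much smaller than the wavelength remain nearly isotropic under compression and have a moderate fourth moment. If they hold with a $\delta$ independent of $k$, the longitudinal friction at $L=\infty$ also stays a finite distance above $\gamma$ as $k\to0$.

## 7. Phenomenological Hydrodynamics

To compare with Eq. (1.1), define $\eta(k)=n[\gamma(k)-\gamma_0]/k^2$.

In a clean isotropic sample of finite thickness, Eq. (4.1) gives $\liminf_{k\to0}\eta(k)\ge n\gamma R_g^2/4$. Equation (6.6) gives the same bound for $\eta_\parallel$. The viscosity therefore does not vanish, and the viscous length $(\eta/n\gamma)^{1/2}$ is at least $R_g/2$, however low the crossing barrier.

At infinite thickness, Eq. (1.2) shows that Eq. (1.1) fails in every clean state. It cannot be repaired by replacing $k^2$ with another positive power of $k$. In an entangled liquid, pinned or not, with $\gamma_0$ finite, Eq. (1.3) gives

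$$\liminf_{k\to0}k^2\eta(k)\ \ge\ c_*\,n\,\gamma_s .\tag{7.1}$$

Thus the kinetic coefficient is renormalized already at order $k^0$.

This has a simple interpretation. A long line passes through streams moving in opposite directions and cannot follow all of them. It must slip through the surrounding liquid, and the friction for that motion is $\gamma_s$. If $\gamma_s$ is activated in the crossing barrier, as one expects, then so is the friction in any steady shear flow, even when uniform flow meets only the bare friction.

## 8. Conclusions

We have determined how the kinetic theory of Ref. [5] behaves at zero frequency beyond its Gaussian approximation. The viscosity of a clean sample is strictly positive, and at infinite thickness the gradient expansion of the shear friction does not exist. In an entangled liquid the friction is discontinuous at $k=0$. Pinning and entanglement enter the bound on its limit additively, through $\gamma_0$ and $c_*\gamma_s$.

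The results have the following limits. Result I and the inequalities (4.1) and (6.5) need no hypothesis on correlations. Result II rests on (H), and Eqs. (6.6) and (6.7) rest on the static conditions stated with them. All are lower bounds, and we have shown equality in Eq. (1.3) only for free lines. They concern the dc limit, so they do not exclude a nearly exponential decay of density fluctuations on times of order $k^{-2}$.

Finally, the dynamics (2.2) allows crossing but not reconnection. We expect reconnection to replace $L$ by a finite length. According to Result I, some such additional process is needed if a clean liquid of infinitely long lines is to have a finite viscosity.

## Appendix A. Delocalization of the Lines

We show that in every homogeneous Gibbs state, and for every $r_0<\infty$,

$$\lim_{\ell\to\infty}\int_{-\ell}^\ell\frac{ds}{2\ell}\,\big\langle\mathbf 1(|\mathbf r_j(s)-\mathbf r_j(0)|\le r_0)\big\rangle=0 .\tag{A.1}$$

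The proof combines the exchange picture of Ref. [1] with a finite-energy argument in the spirit of Burton and Keane [14].

We use the ergodic theorem in the following form [15]. Let a flow preserve a $\sigma$-finite measure, and let $g\in L^1\cap L^2$. Then the forward and backward averages of $g$ converge, almost everywhere and in $L^2$, to the projection of $g$ onto the invariant functions.

The measure $\mathbb E\sum_i$ on configurations with one marked line is $\sigma$-finite and invariant under shifts in $z$. For a bounded region $\Sigma$, the function $\mathbf 1_\Sigma(\mathbf r_i(0))$ has integral $n|\Sigma|$. Hence, almost surely and for all lines at once, the limits

$$\nu_i^\pm=\lim_{\ell\to\infty}\frac1\ell\int_0^\ell dz\,\mathbf 1_\Sigma(\mathbf r_i(\pm z))\tag{A.2}$$

exist and have a common value $\nu_i$. Fatou's lemma gives

$$\mathbb E\sum_i\nu_i\le n|\Sigma| .\tag{A.3}$$

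Now apply the resampling property in a disc $\Lambda$. Finitely many pieces are erased, and every pairing of their ends has positive conditional probability. To see this, note that Brownian bridges stay in $\Lambda$ with positive probability, and that their pinning energy and mutual energy are bounded. Their interaction with the other lines is at most a constant times

$$\int_0^1dz\sum_l\ \sup_{\mathbf r\in\Lambda}V(\mathbf r-\mathbf r_l(z)).$$

The sum runs over the lines that were not erased. Its mean is finite by the assumption on $V$, so it is almost surely finite.

The number $\nu^-$ depends only on the part of a line below $z=0$, and $\nu^+$ only on the part above $z=1$. The equality $\nu^-=\nu^+$ holds with probability one, so it must hold for every pairing. All lines that stay in $\Lambda$ on $0\le z\le1$ therefore have the same $\nu_i$.

Any two lines stay on this interval in a centered disc of sufficiently large integer radius. Thus all lines have the same $\nu_i$. A translation-invariant configuration has either no lines or infinitely many, so Eq. (A.3) forces $\nu_i=0$.

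Finally, let $\Sigma$ be the $r_0$-neighborhood of the unit square $\mathcal C$. The average in Eq. (A.1) is at most

$$\frac1n\,\mathbb E\sum_j\mathbf 1_{\mathcal C}(\mathbf r_j(0))\int_{-\ell}^\ell\frac{ds}{2\ell}\,\mathbf 1_\Sigma(\mathbf r_j(s)),$$

which tends to zero by dominated convergence. This proves Eq. (A.1).

The argument uses reconnection only as a property of the equilibrium measure, not as a dynamical process. It also shows that a liquid with bounded line fluctuations, as proposed in Ref. [16], cannot persist to arbitrarily large scales in this model.

## Appendix B. Noninteracting Flux-Line Dynamics

We use units with $T=\epsilon=\gamma=k=1$. In equilibrium, $x(s)$ and $y(s)$ are independent standard Brownian paths. Define

$$G_t(s)=\frac{e^{-s^2/4t}}{\sqrt{4\pi t}},\qquad B(s,t)=\int ds'\,G_t(s-s')\,|s'|=\sqrt t\ m(s/\sqrt t).\tag{B.1}$$

Then $\partial_tB=2G_t$, and $B$ is the Rouse mean square displacement $\mathbb E[x(s,t)-x(0,0)]^2$. The function $m$ is the one that appears in Appendix C of Ref. [5]. Primes on functions denote derivatives with respect to $s$.

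A force $F\hat{\mathbf y}e^{\mathrm ix}$ does not affect $x$, and the equation for $y$ is linear. Solving it with the heat kernel gives the dc mobility

$$1-\int_0^\infty dt\,c(t),\qquad c(t)=-\int ds\,G_t''\,e^{-B/2}.\tag{B.2}$$

The integral $\int ds\,G_te^{-B/2}$ falls from one at $t=0$ to zero at $t=\infty$. Its time derivative is $-c(t)-\int ds\,G_t^2e^{-B/2}$. Therefore

$$1-\int_0^\infty dt\,c(t)=\int_0^\infty dt\int ds\,G_t^2\,e^{-B/2}=\frac1\pi\int dx\,\frac{e^{-x^2/2}}{m(x)}=\mu_* .\tag{B.3}$$

In the second step we put $s=x\sqrt t$ and integrated over $t$. Since $m(x)\ge2/\sqrt\pi$, we have $\mu_*\le1/\sqrt2$ and $c_*\ge\sqrt2-1$. The trapezoidal rule with step $1/2$, evaluated by hand, gives $\mu_*\approx0.60$ and $c_*\approx0.66$.

It remains to construct the functionals used in Sec. 5.2. Put $x_t=G_t*x$, $y_t=G_t*y$ and $\sigma_t=B(0,2t)/2$. The Brownian increments give

$$\mathbb E_{\rm B}[x_t(s)-x_{t'}(0)]^2=B(s,t+t')-\sigma_t-\sigma_{t'},\qquad
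\mathbb E_{\rm B}[y_t''(s)\,y_{t'}''(0)]=-G_{t+t'}''(s).\tag{B.4}$$

Consider the functional

$$J_t=-e^{-\sigma_t/2}\int ds\,y_t''(s)\,e^{\mathrm ix_t(s)} .\tag{B.5}$$

Its gradient at $s=0$ is

$$\nabla J_t=-e^{-\sigma_t/2}\int ds\,e^{\mathrm ix_t(s)}\big(\mathrm i\,G_t(s)\,y_t''(s),\ G_t''(s)\big).\tag{B.6}$$

Gaussian averaging with Eq. (B.4) gives $(\mathbf u,\nabla J_t)=c(t)$. With $\tau=t+t'$, it also gives

$$(\nabla J_t,\nabla J_{t'})=\int ds\,\big(G_\tau''''-G_\tau G_\tau''\big)e^{-B(s,\tau)/2}=-\frac{dc}{d\tau}.\tag{B.7}$$

Let $I(t)=\int_t^\infty c$, so that $I(0)=1-\mu_*$. For $f=\int_{t_1}^{t_2}dt\,J_t$ we obtain

$$(\mathbf u,\nabla f)=I(t_1)-I(t_2),\qquad\|\nabla f\|^2=I(2t_1)-2I(t_1+t_2)+I(2t_2).\tag{B.8}$$

Both expressions tend to $1-\mu_*$ as $t_1\to0$ and $t_2\to\infty$.

For fixed $0<t_1<t_2<\infty$, three approximations bring $f$ into the class (5.2):

1. Replace the integral over $t$ by a Riemann sum.
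2. Cut off the kernels $G_t$ and $G_t''$ smoothly, keeping their integrals equal to one and zero, respectively.
3. Replace the factor $y_t''$ by a smooth, odd, bounded function of it. Choose this function equal to the identity on a large interval, with slope at most one and bounded second derivative.

The gradient (B.6) is an integral of a bounded phase times at most one Gaussian factor, against a rapidly decaying kernel. By dominated convergence, each step changes it by an arbitrarily small amount in mean square.

The resulting functional is odd under $y\to-y$, so $\mathbb E_{\rm B}A^x=0$. It goes into its complex conjugate under $x\to-x$, so $a=\mathbb E_{\rm B}A^y$ is real. Since $a=(\mathbf u,\nabla f)$ and $\mathbb E_{\rm B}|\mathbf A|^2=\|\nabla f\|^2$, both can be made arbitrarily close to $1-\mu_*$, as required.
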